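# Lifetime and decay of fidelity plateaux from colored noise in isolated N-level quantum systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that strong noise coupled to commuting operators produces a plateau in the state-preparation fidelity of a driven $N$-level system, without assuming that the noise is white or Markovian. For arbitrary noise statistics we bound the deviation from the plateau using only the two-point coherence function. For Gaussian noise of strength $\epsilon$ whose time integral has Hölder index $h$, the plateau occupies the exposure times $\epsilon^{-1/h}\ll T\ll\epsilon^{1/h}$. We obtain the full distribution of the fidelity on the plateau and throughout its decay. The lifetime grows as $\epsilon^2$ for white noise, but only as $\epsilon$ for noise of finite variance.

## I. Introduction

Strong dephasing can protect the populations of a quantum system. Taylor and Hooley [1] studied this effect in a driven two-level system with white noise of strength $\epsilon$. Using scaling arguments and simulations, they found a plateau in the preparation fidelity for exposure times $\epsilon^{-2}\ll T\ll\epsilon^2$. They suggested that it persists for $N$ levels if the noise couples to commuting operators.

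Much is known when the noise is white, since the averaged state then obeys a master equation. Known results include the strong-noise fidelity [2], tunneling formulae and strong-coupling bounds [3,4], and the leading-order statistics of tunneling [5]. Bauer, Bernard, and Jin [6] found the slow stochastic dynamics that survives strong white dephasing. Reese and Wehr [7] proved related limit theorems for phases generated by Itô diffusions, and Reese [8] treated non-Markovian driving at weak coupling, under exponential bounds on all correlation functions.

Strong colored noise is a different problem. At finite variance the phase accumulated in one correlation time diverges with $\epsilon$, so the problem cannot be rescaled to one of weak coupling with fixed noise. Golden-rule rates for this regime are well known from perturbation theory [9–11]. Rigorous results for Gaussian reservoirs establish the Zeno limit at fixed or vanishing times [12]. The general bound of Ref. [13] reaches longer times, but covers only $T\ll\tau^{-1/3}$ here, where $\tau$ is the dephasing time. The expected lifetime is $1/\tau$.

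In this paper we reach that lifetime and go beyond it. Section II defines the model. Section III proves that the plateau lasts until $1/\tau$, up to a logarithm, for any noise statistics. Section IV states our main result, the limiting distribution of the fidelity for Gaussian noise, and evaluates it for the example of Ref. [1]. Section V contains its proof, and Section VI discusses its limitations.

## II. The model

We set $\hbar=1$ and $s=t/T$, and consider

$$\mathcal H(t)=\mathcal H_0(s)+\epsilon\,\eta(t)\cdot\mathbf A(s),\qquad \mathbf A(s)=\sum_{j=1}^N a_j(s)\,|j(s)\rangle\langle j(s)|. \tag{1}$$

The noise $\eta$ has $m$ real components, the eigenvalues $a_j$ lie in $\mathbb R^m$, and the states $|j(s)\rangle$ are orthonormal. We assume that $\mathcal H_0$, $a_j$ and $|j\rangle$ are twice continuously differentiable, and that $a_j(s)\ne a_k(s)$ for $j\neq k$. The model of Ref. [1] has $N=2$, $m=1$ and white noise. Its proposed extension has $m=N-1$.

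The system starts in the ground state $|g_0(0)\rangle$ of $\mathcal H_0(0)$. The fidelity $\mathscr F$ is the probability of finding it at time $T$ in the ground state $|g_0(1)\rangle$ of $\mathcal H_0(1)$. Any other fixed pair of states could be used.

We take the integrated noise $X(t)=\int_0^t\eta$ to be continuous, and define the phases

$$\theta_j(t)=\epsilon\int_0^t a_j(u/T)\cdot dX(u) \tag{2}$$

by integration by parts. For $n\in\mathbb Z^N$ we write $\theta_n=\sum_j n_j\theta_j$ and $\omega_n=\sum_j n_ja_j$. We identify a transition $\alpha=(j,k)$, $j\ne k$, with the integer vector $e_j-e_k$, and denote the matrix unit $E_{jk}$ by $E_\alpha$.

Let $K_{jk}=\langle j|\mathcal H_0|k\rangle-iT^{-1}\langle j|\partial_sk\rangle$ and $b_j=\int_0^tK_{jj}$. Substituting $|\psi\rangle=\sum_j e^{-i\theta_j-ib_j}z_j|j\rangle$ in the Schrödinger equation gives

$$\dot z=Lz,\qquad L=-i\sum_\alpha V_\alpha e^{i\theta_\alpha}E_\alpha,\qquad V_{jk}=K_{jk}e^{i(b_j-b_k)}. \tag{3}$$

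The matrix $L$ is anti-Hermitian, and we call its propagator $U$. Equation (3) defines the dynamics when $\eta$ is not a function, and agrees with the Stratonovich prescription for white noise. With $z_j(0)=\langle j(0)|g_0(0)\rangle$ and $f_j=\langle j(1)|g_0(1)\rangle$,

$$\mathscr F=\Big|\sum_j f_j^*\,e^{-i\theta_j(T)-ib_j(T)}z_j(T)\Big|^2. \tag{4}$$

We denote noise averages by $\mathbb E$.

## III. The fidelity plateau

If $z$ is frozen and the phases are randomized, the mean of (4) is

$$\mathscr F_0=\sum_j|f_j|^2\,|z_j(0)|^2. \tag{5}$$

The following bound makes this picture precise. It requires no Gaussianity, stationarity or Markov property.

**Theorem 1.** *Suppose that $0<\tau_*\le T$ satisfies*

$$\int_0^T\big|\mathbb E\,e^{i[\theta_\alpha(t)-\theta_\alpha(u)]}\big|\,du\le\tau_* \tag{6}$$

*for all $\alpha$ and $t$, and put $\Lambda=\tau_*\int_0^T\sum_\alpha|V_\alpha|^2dt$. Then*

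$$\mathbb E\,\|U(T)-1\|\le\mathcal E\equiv\Lambda^{1/2}+\tfrac12\Lambda\log_2(2T/\tau_*), \tag{7}$$

$$|\mathbb E\mathscr F-\mathscr F_0|\le\mathcal E+\max_\alpha\big|\mathbb E\,e^{i\theta_\alpha(T)}\big|. \tag{8}$$

Since $\Lambda=O(\tau_*T+\tau_*/T)$, the state is frozen whenever $\tau_*\ll T\ll1/[\tau_*\log(1/\tau_*)]$.

The proof rests on a deterministic lemma. Its dyadic decomposition is modeled on the Rademacher–Menshov argument and on the treatment of iterated integrals in Refs. [14,15].

For an interval $J$, let $U_J$ be the propagator across $J$, and put

$$Y_J=\int_JL,\qquad Z_J=\iint_{u<t;\ u,t\in J}L(t)L(u).$$

Divide an interval $I$ into $2^k$ equal pieces $J$, and define

$$y_k^2=\sum_J\|Y_J\|^2,\qquad q=\sum_{k\ge0}(k+1)y_k^2.$$

**Lemma 1.** *For any continuous anti-Hermitian $L$,*

$$\|U_I-e^{Y_I}\|\le\tfrac12\sum_{k\ge1}y_k^2, \tag{9}$$

$$\|U_I-1\|\le2q^{1/2},\qquad\|U_I-1-Y_I-Z_I\|\le q^{3/2}. \tag{10}$$

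*Proof.* Let $P_k$ be the time-ordered product of the $e^{Y_J}$ at level $k$. Then $P_0=e^{Y_I}$ and $P_k\to U_I$. Anti-Hermitian matrices obey the Trotter bound [16]

$$\|e^Be^{B'}-e^{B+B'}\|\le\tfrac12\|[B,B']\|\le\tfrac12\big(\|B\|^2+\|B'\|^2\big).$$

All factors are unitary, so $\|P_k-P_{k-1}\|\le y_k^2/2$. Summing gives (9).

For a dyadic piece $J$, let $Q_J\le q$ be the sum of $\|Y_{J'}\|^2$ over all dyadic $J'\subseteq J$. Applying (9) to $J$ and using $\|e^Y-1-Y\|\le\|Y\|^2/2$ gives $\|U_J-1-Y_J\|\le Q_J/2$. Hence

$$\|U_J-1\|\le\min\big(2,\ Q_J^{1/2}+Q_J/2\big)\le2Q_J^{1/2}.$$

Put $R_J=U_J-1-Y_J-Z_J$, and label the later and earlier halves of $J$ by $+$ and $-$. From $U_J=U_+U_-$ and $Z_J=Z_++Z_-+Y_+Y_-$ we obtain

$$R_J-R_+-R_-=(U_+-1-Y_+)(U_--1)+Y_+(U_--1-Y_-).$$

The right side has norm at most $q^{1/2}(Q_++Q_-)$. Since $R_J=O(|J|^3)$, we may sum over all levels. This gives $\|R_I\|\le q^{1/2}\sum_kk\,y_k^2\le q^{3/2}$. ∎

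*Proof of Theorem 1.* Take $I=[0,T]$, and bound the operator norm by the Hilbert–Schmidt norm. Using (6) and $2|V_\alpha(t)V_\alpha(u)|\le|V_\alpha(t)|^2+|V_\alpha(u)|^2$, we find

$$\mathbb E\|Y_J\|^2\le\min(\tau_*,|J|)\int_J\sum_\alpha|V_\alpha|^2. \tag{11}$$

Thus $\mathbb Ey_k^2\le\Lambda\min(1,2^{-k}T/\tau_*)$, and the sum over $k\ge1$ is at most $\Lambda\log_2(2T/\tau_*)$. Together with (9) and $\|e^{Y_I}-1\|\le y_0$, this proves (7).

Replacing $z(T)$ by $z(0)$ changes the probability (4) by at most $\|U(T)-1\|$. The diagonal terms then give $\mathscr F_0$. The cross terms are controlled by the last term in (8), because $\sum_j|f_jz_j(0)|\le1$. ∎

## IV. Decay of the fidelity plateau

From now on, the components of $\eta$ are independent copies of a centered stationary Gaussian noise with spectral density $S(\nu)$. We assume:

- **(G1)** $\mathbb EX_1(u)^2=\sigma^2|u|^{2h}[1+o(1)]$ as $u\to0$, with $\sigma>0$ and $0<h\le1$.
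- **(G2)** $S$ is bounded away from zero on some interval of frequencies.
- **(G3)** At large time differences the covariance of the noise is a function $\mathcal C(t)$ that tends to zero. No rate is required.

White noise has $h=1/2$. Fractional Gaussian noise, $S\propto|\nu|^{1-2h}$, realizes every $h<1$. Every nonzero, integrable, piecewise continuous $S$ satisfies the assumptions with $h=1$ and $\sigma^2=\mathbb E\eta_1^2$. This includes Ornstein–Uhlenbeck noise, band-limited noise, and $1/f$ noise with cutoffs.

Define the dephasing time $\tau=\epsilon^{-1/h}$ and the scaled golden-rule rates

$$\Gamma_{jk}(s)=\kappa_h\,\frac{|\langle j|\mathcal H_0|k\rangle|^2}{(\sigma|a_j-a_k|)^{1/h}},\qquad\kappa_h=\int_{-\infty}^\infty e^{-|u|^{2h}/2}\,du. \tag{12}$$

In particular, $\kappa_{1/2}=4$ and $\kappa_1=\sqrt{2\pi}$.

We call the protocol *nonresonant to order $p$* if the following holds for every $n\ne0$ with $\sum_jn_j=0$ and $\sum_j|n_j|\le2p$. The vector $\omega_n(s)$ is nonzero for almost every $s$ and at $s=1$. If $h=1$, its integral over $[0,1]$ is also nonzero.

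For a single noise source, order 1 is automatic, and every order is automatic if $N=2$. Every order is also automatic for $N-1$ linearly independent traceless generators when $h<1$.

For $\lambda\ge0$, let $\zeta(s)$ solve the Stratonovich equation

$$d\zeta=-i\sum_{j<k}\sqrt{\lambda\Gamma_{jk}(s)}\,\big(E_{jk}\,dw_{jk}+E_{kj}\,dw_{jk}^*\big)\circ\zeta,\qquad\zeta(0)=z(0). \tag{13}$$

The $w_{jk}$ are independent complex Brownian motions with $\mathbb E|w_{jk}(s)|^2=s$, so the propagator of (13) is a Brownian motion on the unitary group. With further independent uniform phases $\Theta_j$, put

$$\mathscr F^{(\lambda)}=\Big|\sum_jf_j^*e^{i\Theta_j}\zeta_j(1)\Big|^2. \tag{14}$$

**Theorem 2.** *Assume (G1)–(G3) and nonresonance to order $p$. Let $\epsilon\to\infty$ with $T=T(\epsilon)$.*

*(a) If $T/\tau\to0$, then $\mathscr F\to|\langle g_0(1)|g_0(0)\rangle|^2$ in mean.*

*(b) If $T/\tau\to\infty$ and $T\tau\to\lambda\in[0,\infty)$, then $\mathbb E\mathscr F^p\to\mathbb E(\mathscr F^{(\lambda)})^p$.*

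*(c) If $T\tau\to\infty$ and the graph with edges $\Gamma_{jk}(1)>0$ is connected, then $\mathbb E\mathscr F^p\to p!\,(N-1)!/(N+p-1)!$, the value for a uniformly random state.*

*Under nonresonance to all orders, (b) and (c) hold as convergence in distribution.*

The last statement follows from the others because $0\le\mathscr F\le1$.

The plateau is the case $\lambda=0$ of (b), and occupies the window $\epsilon^{-1/h}\ll T\ll\epsilon^{1/h}$. For $\lambda>0$ the mean fidelity tends to $\sum_j|f_j|^2\varrho_j(1)$, where

$$\partial_s\varrho_j=\lambda\sum_{k\ne j}\Gamma_{jk}(s)(\varrho_k-\varrho_j),\qquad\varrho_j(0)=|z_j(0)|^2. \tag{15}$$

The splitting of real white noise into independent complex noises, as in (13), was found in Refs. [6,7]. Theorem 2 shows that it occurs even for smooth or long-range-correlated noise.

For $N=2$ the distribution is explicit. By (13), the polarization $u=|\zeta_1|^2-|\zeta_2|^2$ diffuses with generator $\lambda\Gamma_{12}\,\partial_u(1-u^2)\partial_u$, whose eigenfunctions are the Legendre polynomials $P_l$. Put

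$$\gamma=\lambda\int_0^1\Gamma_{12}\,ds,\qquad u_i=|z_1(0)|^2-|z_2(0)|^2,\qquad u_f=|f_1|^2-|f_2|^2.$$

Averaging over $\Theta_1-\Theta_2$ with the Legendre addition theorem gives the probability density of the fidelity for $\gamma>0$:

$$\mathcal P(F)=\sum_{l\ge0}(2l+1)\,e^{-l(l+1)\gamma}\,P_l(u_i)P_l(u_f)P_l(2F-1). \tag{16}$$

It interpolates between the arcsine law of Ref. [1] and the uniform law. Its mean is $\frac12(1+u_iu_fe^{-2\gamma})$.

In the example simulated in Ref. [1], $|a_1-a_2|=2$ and $|\langle1|\mathcal H_0|2\rangle|=|\sin(\pi s/2-\pi/8)|$, while $u_iu_f=\sqrt2/4$. For $T\gg\tau$ we therefore have

$$\mathbb E\mathscr F=\frac12+\frac{\sqrt2}{8}\exp\left[-\Big(1-\frac{\sqrt2}{\pi}\Big)\frac{\kappa_h\,T}{(2\sigma\epsilon)^{1/h}}\right]+o(1). \tag{17}$$

The plateau height is $0.677$, as in Ref. [1]. The decay time is $\epsilon^2/(1-\sqrt2/\pi)$ for unit white noise. For finite variance it is $\sqrt{2/\pi}\,\sigma\epsilon/(1-\sqrt2/\pi)$, whatever the shape of the spectrum.

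## V. When does the plateau begin and end?

We now prove Theorem 2. Constants $c,C>0$ are independent of $\epsilon$ and $T$. A quantity is *negligible* if it vanishes faster than every power of $1/\epsilon$.

We write $\Delta\theta_n(t,u)=\theta_n(t)-\theta_n(u)$ and $\|G\|_2=(\mathbb E|G|^2)^{1/2}$. Any real linear combination $G$ of phases is Gaussian, so $\mathbb Ee^{iG}=e^{-\|G\|_2^2/2}$.

To treat the $p$th moment we use $x=(zz^\dagger)^{\otimes p}$, a unit vector for the Hilbert–Schmidt inner product. It obeys

$$\dot x=-i\sum_\alpha V_\alpha e^{i\theta_\alpha}\mathcal D_\alpha x,\qquad\mathcal D_\alpha x=\Big[\sum_{i=1}^pE_\alpha^{(i)},\,x\Big],$$

where $E_\alpha^{(i)}$ acts on the $i$th factor. This generator is anti-Hermitian, since $\mathcal D_\alpha^\dagger=\mathcal D_{-\alpha}$.

Give the tensor $E_{j_1k_1}\otimes\dots\otimes E_{j_pk_p}$ the *weight* $n=\sum_i(e_{j_i}-e_{k_i})$, and let $\Pi_n$ project onto weight $n$. Then $\mathcal D_\alpha$ raises weights by $\alpha$, and nonresonance applies to every nonzero weight. With $b_n=\sum_j n_jb_j$, Eq. (4) becomes

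$$\mathscr F^p=\sum_ne^{-i\theta_n(T)-ib_n(T)}\big\langle(ff^\dagger)^{\otimes p},\Pi_nx(T)\big\rangle. \tag{18}$$

We must show that the terms with $n\ne0$ average to zero, and find the limit of $\bar x(T)$, where $\bar x(t)=\Pi_0\,\mathbb Ex(t)$.

### A. Phase increments

Integration by parts gives

$$\Delta\theta_\alpha(t,u)=\epsilon\,\omega_\alpha(u/T)\cdot[X(t)-X(u)]+\frac\epsilon T\int_u^t\omega_\alpha'(v/T)\cdot[X(t)-X(v)]\,dv. \tag{19}$$

By (G1) and (G2), $\|X_1(u)\|_2$ lies between two positive multiples of $|u|^h$ for $|u|\le1$. The second term in (19) is thus smaller than the first by a factor $O(|t-u|/T)$. For some $c_0>0$,

$$c\left(\frac{|t-u|}\tau\right)^h\le\|\Delta\theta_\alpha(t,u)\|_2\le C\left(\frac{|t-u|}\tau\right)^h,\qquad|t-u|\le\min(1,c_0T). \tag{20}$$

Let $J$ be a closed interval of at most this length, and $G$ any fixed linear combination of phases. If $t_*$ minimizes $\|\theta_\alpha(t)+G\|_2$ on $J$, the triangle inequality gives $\|\theta_\alpha(t)+G\|_2\ge\frac12\|\Delta\theta_\alpha(t,t_*)\|_2$. Hence, uniformly in $G$,

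$$\int_J\big|\mathbb Ee^{i[\theta_\alpha(t)+G]}\big|\,dt\le C\tau. \tag{21}$$

Next take $T\ge1/c_0$. Let $G,G'$ be increments of $\theta_\alpha,\theta_\beta$ over intervals $J,J'$ of length at most 1, separated by a large distance $d$. Their covariance is at most $C\epsilon^2|J||J'|\sup_{|t|\ge d}|\mathcal C(t)|$. Since $h\le1$, Eq. (20) and (G3) give

$$|\mathbb EGG'|\le\rho(d)\,\|G\|_2\|G'\|_2,\qquad\rho(d)\to0\quad(d\to\infty). \tag{22}$$

We also need to randomize one phase while leaving others nearly fixed. We use a Cameron–Martin shift of the noise.

Choose $\nu_0$ and $\nu_1>0$ so that $S$ is bounded away from zero on $[\nu_0-4\nu_1,\nu_0+4\nu_1]$. Let $\chi$ be an even Schwartz function with $\chi(0)=1$ whose Fourier transform is nonnegative and supported in $[-\nu_1,\nu_1]$. Then $1-\chi(t)\ge c\min(t^2,1)$. Given a time $t_1$ and up to three other times $t_i$, each at distance at least $r\le1$ from it, put

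$$\varphi(t)=\cos[\nu_0(t-t_1)]\,\chi(t-t_1)\prod_{i\ne1}[1-\chi(t-t_i)]. \tag{23}$$

This function vanishes at the other $t_i$, and $\varphi(t_1)\ge cr^6$. Both $\varphi$ and $\varphi'$ decay faster than any power of $|t-t_1|$, uniformly in the $t_i$.

The spectrum of $\varphi$ lies where $S$ is bounded away from zero, so $\int|\widehat{\varphi'}|^2/S\le C$. By Cauchy–Schwarz, $(\int g\varphi')^2\le C\,\mathbb E(\int g\eta_1)^2$ for every test function $g$. Subtracting $C^{-1}\varphi'\otimes\varphi'$ from the noise covariance therefore leaves a nonnegative covariance.

For any unit vector $\mathbf e\in\mathbb R^m$, we may consequently write, in distribution,

$$\eta=\eta^\circ+\xi\,\mathbf e\,\varphi'.$$

Here $\xi$ is a centered Gaussian of fixed positive variance, independent of the Gaussian noise $\eta^\circ$. Integrating by parts,

$$\Delta\theta_n(t,u)=\Delta\theta_n^\circ(t,u)+\epsilon\xi\big[\mathbf e\cdot\omega_n(t/T)\,\varphi(t)-\mathbf e\cdot\omega_n(u/T)\,\varphi(u)+O(1/T)\big]. \tag{24}$$

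Take $t_1=t$, $t_2=u$, $r=1$, and $\mathbf e$ parallel to $\omega_n(t/T)$. For $T$ above some constant $T_0\ge\max(1,1/c_0)$, we obtain

$$\|\Delta\theta_n(t,u)\|_2\ge c\epsilon\qquad(|t-u|\ge1), \tag{25}$$

provided $\omega_n(t/T)$ is bounded away from zero.

It follows that, on any interval $I\subseteq[0,T]$ of length at most $1/\tau$,

$$\sup_t\int_I\big|\mathbb Ee^{i\Delta\theta_\alpha(t,u)}\big|\,du\le C\tau. \tag{26}$$

Indeed, for $T\le T_0$ we cover $[0,T]$ by boundedly many intervals to which (21) applies. For $T>T_0$ we use (21) when $|t-u|\le1$ and (25) otherwise.

### B. The start of the plateau

Suppose $T/\tau\to0$. By (20), $\sup_t\|\theta_\alpha(t)\|_2\to0$. Since $\int_0^T|V_\alpha|=O(1)$, Duhamel's formula shows that (4) differs from its noise-free value by $o(1)$ in mean. Without noise, the state changes by $O(T)$. This proves (a).

Now suppose $T/\tau\to\infty$ and $T\le1/(\tau\log^2\epsilon)$. By (26), Theorem 1 applies with $\tau_*=C\tau$ and gives $z(T)\to z(0)$ in mean. By (18), it remains to show that $\|\theta_n(T)\|_2\to\infty$ for each nonzero weight $n$. For $T\ge T_0$ this is (25).

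For $T\le T_0$, pass to a subsequence along which $T$ converges, and use

$$\theta_n(T)/\epsilon=\omega_n(1)\cdot X(T)-\int_0^1\omega_n'(s)\cdot X(sT)\,ds.$$

- If $T\to T_\infty>0$, the variance of this expression tends to $\int|\hat g|^2S\,d\nu/2\pi$, where $g(t)=\omega_n(t/T_\infty)$ on $[0,T_\infty]$ and zero elsewhere. The limit is positive, since $\hat g$ is a nonzero entire function.
- If $T\to0$, the covariance of $X(sT)/(\sigma T^h)$ converges uniformly to that of fractional Brownian motion $B_h(s)$. Thus $\|\theta_n(T)\|_2\sim\sigma(T/\tau)^h\|\int_0^1\omega_n\cdot dB_h\|_2$. The last norm is positive for $h<1$ by the same spectral argument. For $h=1$ it equals $|\int_0^1\omega_n|\ne0$.

This proves (b) in the stated range.

### C. Decoupling at long times

It remains to treat $T\ge1/(\tau\log^2\epsilon)$. As in Khasminskii's averaging method [17], we divide time into blocks of length $\ell$, and compare with the state a time $\ell_0$ before each block. We choose

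$$r=\epsilon^{-1/20},\qquad\ell_0=\epsilon^{1/4},\qquad\mu\equiv\tau\ell\in[\epsilon^{-1/40},2\epsilon^{-1/40}].$$

Since $\tau\le1/\epsilon$, the inequalities

$$\tau\ll r\ll\mu\ll1,\qquad\ell_0\ll\ell\ll T,\qquad1/T\ll r^6$$

all hold by powers of $\epsilon$.

**Lemma 2.** *Fix $\delta>0$. Let $G=\sum_i\theta_{n_i}(t_i)$ have at most four terms, with $n_i$ in a fixed finite set and all $t_i\ge t_0+\ell_0$, where $t_0\ge0$. Then $\mathbb E[e^{iG}x(t_0)]$ is negligible, uniformly in the times, in either of these cases:*

*(i) $t_1$ is at distance at least $r$ from every other $t_i$, and $|\omega_{n_1}(t_1/T)|\ge\delta$.*

*(ii) There are two terms, $|t_1-t_2|\le r$, and $|\omega_{n_1+n_2}(t_1/T)|\ge\delta$.*

Taking $t_0=0$ gives the same conclusion for $\mathbb Ee^{iG}$.

*Proof.* In case (i), use (23) with $\mathbf e$ parallel to $\omega_{n_1}(t_1/T)$. In case (ii), omit the product in (23) and take $\mathbf e$ parallel to $\omega_{n_1+n_2}(t_1/T)$. Then $\varphi(t_1)=1$ and $\varphi(t_2)=1+O(r)$.

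In both cases $\varphi(0)$ is negligible. Equation (24) gives $G=G^\circ+B\xi$ with a deterministic $B$ satisfying $|B|\ge c\epsilon r^6=c\epsilon^{7/10}$.

At times $u\le t_0$, removing $\xi$ changes the phases by at most $C_k\epsilon|\xi|(t_1-u)^{-k}$, for any $k>1$. By Duhamel's formula,

$$\|x(t_0)-x^\circ(t_0)\|\le C_k\,\epsilon\,|\xi|\,\ell_0^{1-k}.$$

We may therefore replace $x$ by $x^\circ$ with negligible error. Averaging over $\xi$ then gives a factor $e^{-cB^2}$. ∎

**Lemma 3.** *For a block $I\subset[\ell_0,T]$ of length $\ell$,*

$$\int_{I^4}\big|\mathbb Ee^{i[\Delta\theta_\alpha(t_1,t_2)+\Delta\theta_\beta(t_3,t_4)]}\big|\,d^4t\le C\mu^2. \tag{27}$$

*For fixed $d$, the region where all four times are within $d$ of each other contributes at most $C_d\,\mu r$.*

*Proof.* By Lemma 2(i), we may assume that each time is within $r$ of another. A graph on four vertices with no isolated vertex contains a perfect matching or is a star. The times can therefore be split into pairs $(u,u')$ and $(v,v')$, each of diameter at most $2r$. Fix one such pairing.

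If $|u-v|\le d$, integrate over $u'$ using (21), and then over $v'$, $v$ and $u$. The result is at most $C\tau\cdot r\cdot d\cdot\ell=Cd\,\mu r$.

Otherwise, choose $d$ so large that $\rho(d-1)\le1/2$. Fix $u$ and $v$, and call the total phase $G(u',v')$. Let $(u_*,v_*)$ minimize its norm over the allowed windows. By the triangle inequality, (22) and (20),

$$4\|G(u',v')\|_2^2\ge\|G(u',v')-G(u_*,v_*)\|_2^2\ge c\,\frac{|u'-u_*|^{2h}+|v'-v_*|^{2h}}{\tau^{2h}}.$$

The integral over $u',v'$ is at most $C\tau^2$. The remaining integrals give $\ell^2$. Since $r\ll\mu$, both claims follow. ∎

### D. The end of the plateau

**Expansion on one block.** Let $I=[t_1,t_1+\ell]$ with $t_1\ge\ell_0$, and put $t_0=t_1-\ell_0$. We apply Lemma 1 to the equation for $x$, so that $U_I$, $Y_I$ and $Z_I$ now act on tensors.

Expanding $y_k^4$ and using (27) gives $\mathbb Ey_k^4\le C\mu^2$ at every level. Also $y_k^2\le C2^{-k}\ell^2$ for every realization, so only $O(\log\epsilon)$ levels matter. Thus

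$$\|q\|_2\le C\mu\log^2\epsilon. \tag{28}$$

On any interval of length $\ell_0$, the argument for (11), together with (26), gives $\mathbb Eq\le C\tau\ell_0\log^2\epsilon$. By (10),

$$\mathbb E\|x(t+\ell_0)-x(t)\|^2\le C\tau\ell_0\log^2\epsilon. \tag{29}$$

The change of $x$ across the block is $(U_I-1)x(t_1)$. We make three simplifications to its mean.

1. Replace $x(t_1)$ by $x(t_0)$. By Cauchy–Schwarz, (10), (28) and (29), the error is $O\big(\mu(\ell_0/\ell)^{1/2}\log^2\epsilon\big)=o(\mu)$.
2. Replace $U_I-1$ by $Y_I+Z_I$. The error is at most $\mathbb Eq^{3/2}=O(\mu^{3/2}\log^3\epsilon)=o(\mu)$.
3. Drop $\mathbb E[Y_Ix(t_0)]$, which is negligible by Lemma 2(i).

We obtain

$$\bar x(t_1+\ell)-\bar x(t_1)=-\sum_{\alpha,\beta}\Pi_0\mathcal D_\alpha\mathcal D_\beta\,\mathbb E[Z_{\alpha\beta}\,x(t_0)]+o(\mu), \tag{30}$$

where

$$Z_{\alpha\beta}=\iint_{u<t;\ u,t\in I}V_\alpha(t)V_\beta(u)\,e^{i[\theta_\alpha(t)+\theta_\beta(u)]}.$$

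Equation (27) gives $\|Z_{\alpha\beta}\|_2\le C\mu$. The increment (30) is therefore $O(\mu)$ on every block.

Fix $\delta>0$, and call a block *good* if $|\omega_n|\ge\delta$ throughout it for every nonzero weight $n$. In (30), the region $t-u>r$ is negligible by Lemma 2(i). If $\alpha+\beta\ne0$, the operator $\Pi_0\mathcal D_\alpha\mathcal D_\beta$ vanishes unless $-(\alpha+\beta)$ is a weight. On a good block, such terms are then negligible by Lemma 2(ii).

The only coefficients left have $\beta=-\alpha$:

$$Z_\alpha=\iint_{0<t-u<r;\ u,t\in I}V_\alpha(t)V_\alpha(u)^*\,e^{i\Delta\theta_\alpha(t,u)}.$$

**Mean and variance of $Z_\alpha$.** Put $s=t_1/T$ and $\alpha=(j,k)$. Uniformly over the integration region,

$$V_\alpha(t)V_\alpha(u)^*=|\langle j|\mathcal H_0(s)|k\rangle|^2+o(1).$$

By (19) and (G1), we also have

$$\|\Delta\theta_\alpha(t,u)\|_2^2=\sigma^2|\omega_\alpha(s)|^2\left(\frac{t-u}{\tau}\right)^{2h}[1+o(1)].$$

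Since $r/\tau\to\infty$ and $r/\ell\to0$, dominated convergence gives

$$\mathbb EZ_\alpha=\tfrac12\mu\,\Gamma_\alpha(s)+o(\mu). \tag{31}$$

For the variance, let $G=\Delta\theta_\alpha(t,u)$, $G'=\Delta\theta_\alpha(t',u')$ and $W=(\|G\|_2^2+\|G'\|_2^2)/2$. We must integrate the absolute value of

$$\mathbb Ee^{i(G-G')}-\mathbb Ee^{iG}\,\mathbb Ee^{-iG'}=e^{-W}\big(e^{\mathbb EGG'}-1\big).$$

In the region $|t-t'|\le d$, the two terms on the left contribute at most $C_d\mu r$, by Lemma 3 and (20).

In the region $|t-t'|>d$, take $d$ large enough that $\rho=\rho(d-1)\le1/2$. By (22), the right side is bounded by $\rho We^{-(1-\rho)W}\le C\rho e^{-W/4}$. By (20), its integral is at most $C\rho\mu^2$.

Letting first $\epsilon\to\infty$ and then $d\to\infty$, we conclude that

$$\|Z_\alpha-\mathbb EZ_\alpha\|_2=o(\mu).$$

Because $\|x\|=1$, we may replace $Z_\alpha$ by its mean in (30). No independence between $Z_\alpha$ and the state is needed. Using (29) once more gives, uniformly over good blocks,

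$$\bar x(t_1+\ell)=[1+\mu\,\mathcal G(s)]\,\bar x(t_1)+o(\mu),\qquad\mathcal G(s)=-\tfrac12\sum_\alpha\Gamma_\alpha(s)\,\mathcal D_\alpha\mathcal D_\alpha^\dagger. \tag{32}$$

The operator $\mathcal G$ preserves weights and is negative semidefinite. Hence $\|1+\mu\mathcal G\|\le1$ for small $\mu$, and the errors of successive blocks at most add.

**Proof of (b).** Choose $\ell$ so that the blocks tile $[\ell_0,T]$. By (29), the initial interval changes $\bar x$ by $o(1)$.

There are at most $T\tau/\mu$ blocks, so the $o(\mu)$ errors sum to $o(1)$. The blocks that are not good contribute at most $CT\tau$ times their fraction of the total. The upper limit of that fraction is at most the measure of

$$\{s:\ |\omega_n(s)|\le\delta\text{ for some nonzero weight }n\}.$$

By nonresonance, this measure tends to zero with $\delta$. Thus (32) is a convergent Euler scheme, and $\bar x(T)$ tends to the value at $s=1$ of the solution of

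$$\partial_s\bar x=\lambda\,\mathcal G(s)\,\bar x,\qquad\bar x(0)=\Pi_0x(0). \tag{33}$$

Converting (13) to Itô form shows that $\Pi_0\mathbb E(\zeta\zeta^\dagger)^{\otimes p}$ solves the same equation. For $p=1$ it is (15).

For a nonzero weight $n$, Eq. (29) and Lemma 2(i) give

$$\mathbb E\big[e^{-i\theta_n(T)}x(T)\big]=\mathbb E\big[e^{-i\theta_n(T)}x(T-\ell_0)\big]+o(1)\to0. \tag{34}$$

Only $n=0$ survives in (18), exactly as for the uniform phases in (14). This completes (b).

**Proof of (c).** None of the estimates in subsections C and D required an upper bound on $T$. Fix $M>0$, and apply (32) only on the last interval of length $M/\tau$. There $s\to1$, so all blocks are good for small $\delta$. We obtain

$$\bar x(T)=e^{M\mathcal G(1)}\,\bar x(T-M/\tau)+o(1).$$

A weight-zero tensor in the kernel of $\mathcal G(1)$ is annihilated by $\mathcal D_{\pm\alpha}$ for every edge $\alpha$. Since the graph is connected, commutators of these operators generate all the $\mathcal D_\alpha$. The tensor is therefore invariant under $U(N)$.

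As $M\to\infty$, the operator $e^{M\mathcal G(1)}\Pi_0$ thus converges to the projection onto invariant tensors. This projection maps every $(zz^\dagger)^{\otimes p}$ with $\|z\|=1$ to its average over the unit sphere. Equations (18) and (34) now give (c). ∎

## VI. Summary and outlook

We have proved that the fidelity plateau extends to $N$ levels, as proposed in Ref. [1], and to noise with memory. For arbitrary statistics it survives to within a logarithm of the inverse dephasing time. For Gaussian noise satisfying (G1)–(G3), both boundaries are determined by the short-time roughness of the phase, and the decay follows the Brownian motion (13).

The quadratic lifetime of Ref. [1] is the case $h=1/2$. Every fixed spectrum of finite variance in our class gives a linear lifetime instead, so the strong-noise and white-noise limits do not commute. Fractional noise with $h<1/2$ gives any prescribed power above two.

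Some questions remain open. We do not know whether the logarithm in Theorem 1 is necessary for the fidelity under non-Gaussian noise. Theorem 2 gives no rate of convergence. Finally, for resonant noise operators, such as one with three or more equally spaced eigenvalues, it determines the mean fidelity but not the higher moments, since different transitions then share the same random phase.
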